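\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ent}{\mathfrak S_n}
\newcommand{\Hs}{\mathcal H^1}
\newcommand{\K}{\mathcal K_n}
\newcommand{\W}{\mathcal W}

\title{The Holographic Principle for Random Normal Matrices:\\ Exact Constant, Rough Sets and Arbitrary Weights}
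\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalues of a random normal matrix model a planar system of free fermions. Akemann, Duits and Molag showed that the R\'enyi entropy of order $q>1$ of a smooth convex set in the bulk is of order $\sqrt n$ times its perimeter, for analytic potentials. We find the exact limit. It holds for every $C^2$ potential, every $q\ge\frac12$, including the von Neumann entropy, and every set of locally finite perimeter, which may cross or follow the edge of the droplet. The threshold $\frac12$ is sharp, while all $q>0$ are allowed for sets bounded by finitely many rectifiable curves. For an arbitrary Borel set in the bulk we determine the entropy up to constants, uniformly in the set. We also prove a holographic upper bound for every atomless weight, with constants depending only on $q$, and an exact area law at weak non-Hermiticity.

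\medskip\noindent\textbf{MSC class:} 60B20; 47B35; 30H20; 35R35.
\end{abstract}

\section{Introduction}

Free fermions in a rotating harmonic trap are distributed like the eigenvalues of the complex Ginibre ensemble \cite{LMS}. More generally, the eigenvalues of a random normal matrix give the particle positions in a Slater determinant of weighted polynomials. The entanglement between a set $A$ and its complement is expected to be carried by the boundary of $A$. This statement is called an area law, or a holographic principle.

For the Ginibre ensemble and centred discs, the entropy was computed in \cite{LMS}. Akemann, Duits and Molag \cite[Theorems I.1 and I.3]{ADM} removed the rotational symmetry. They proved that the number variance and the R\'enyi entropies of order $q>1$ are comparable to $\sqrt n\,|\partial A|$, if the potential is real analytic near the droplet and $A$ is a convex $C^2$ set in the bulk. They conjectured that the entropy has a limit and that a measurable boundary suffices. They also asked for a comparison with the variance that survives as $q\downarrow1$.

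For the variance, the limit is known for all Borel sets in the bulk. This is due to \cite{Lin,LMO} for the Ginibre ensemble and to Marzo, Molag and Ortega-Cerd\`a \cite{MMO} for analytic potentials. Exact results for the entropy concern regular sets and spaces without a droplet edge. Charles and Estienne \cite{CE} treated smooth sets in K\"ahler manifolds and in the Bargmann space, following a trace formula of Oldfield \cite{Ol}. See \cite{LSS} for Landau levels and \cite{Ap} for non-compact manifolds. An extension of Oldfield's eigenvalue count beyond $C^2$ sets is announced in \cite{Pl}.

Three questions remain. What is the limit of the entropy for a general potential? For which sets and which $q$ does it hold? How much of the principle depends on the potential at all? We answer them in Subsections B, C and D, respectively.

\subsection{Setup: overlap matrix, droplet and perimeter}

We call $V:\C\to\R$ \emph{admissible} if it is $C^2$ and $\liminf_{|z|\to\infty}V(z)/\log|z|>2$. The eigenvalues of the associated $n\times n$ random normal matrix form a determinantal point process with kernel
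\[
\K(z,w)=e^{-\frac n2(V(z)+V(w))}\sum_{j=0}^{n-1}p_j(z)\overline{p_j(w)},
\]
where the $p_j$ are the orthonormal polynomials for $e^{-nV}d^2z$. They accumulate on a compact set $S_V$, the droplet, with density $\Delta V/4\pi$. Here $\Delta$ is the standard Laplacian. We call $\Omega=\mathring S_V\cap\{\Delta V>0\}$ the bulk. The density of the droplet at $z$ is
\[
\theta(z)=\lim_{t\downarrow0}\frac{|S_V\cap B(z,t)|}{\pi t^2},
\]
when the limit exists. Throughout, $B(z,t)$ is an open disc and $|E|$ is the area of $E$.

The overlap matrix of a Borel set $A$ is $\mathbb A_{jk}=\int_Ap_j\overline{p_k}\,e^{-nV}d^2z$. For $0<q\le\infty$ the entropy of $A$ is
\[
\Ent^q(A)=\Tr h_q(\mathbb A),\qquad h_q(\lambda)=\frac{\log(\lambda^q+(1-\lambda)^q)}{1-q},
\]
where $h_1$ and $h_\infty$ are defined as limits. The case $q=1$ is the von Neumann entropy. The number variance is $\Var_n(A)=\Tr(\mathbb A-\mathbb A^2)$, and it is comparable to $\Ent^2(A)$.

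If $A$ has locally finite perimeter, $\partial^*A$ denotes its reduced boundary and $\vec n$ its outer unit normal, viewed as a complex number. We write $\Hs$ for length, so that $\Per(A)=\Hs(\partial^*A)$. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{The exact holographic principle}

Define
\[
c_q=\frac1{2\pi\sqrt2}\int_{-\infty}^\infty h_q\big(\tfrac12\erfc x\big)\,dx .
\]

\begin{theorem}[Holography]\label{thm:main}
Let $V$ be admissible and $A\subset\C$ a Borel set. Assume one of the following.
\begin{itemize}
\item[(a)] $\frac12\le q\le\infty$ and $A$ has locally finite perimeter.
\item[(b)] $0<q\le\infty$ and every bounded part of $\partial A$ can be covered by $\mathcal O(1/t)$ discs of radius $t$, as $t\downarrow0$.
\end{itemize}
Then $\theta$ exists and equals $0$, $\frac12$ or $1$ at $\Hs$-almost every point of $\partial^*A\cap\{\Delta V>0\}$, and
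\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac{\Ent^q(A)}{\sqrt n}=c_q\int_{\partial^*A\cap\{\Delta V>0\}}\theta\,\sqrt{\Delta V}\;d\Hs .
\end{equation}
\end{theorem}

Condition (b) implies locally finite perimeter \cite[Proposition 3.62]{AFP}. It holds for all convex sets and all sets bounded by finitely many rectifiable curves. Nothing is assumed about the shape of the droplet or the sign of $\Delta V$. Pieces of $\partial A$ in the bulk count fully, and pieces along a regular edge count half. For $V=|z|^2$ and a centred disc we recover the formula of \cite{LMS}.

The theorem is a case of a trace formula for general functions of $\mathbb A$, Theorem \ref{thm:szego} below. That formula also gives \eqref{eq:main} for the number variance, with $1/(4\pi^{3/2})$ in place of $c_q$. In the bulk this agrees with \cite{MMO}.

\begin{remark}
The edge term in \eqref{eq:main} is an integral with respect to arc length. In the arXiv version of \cite[Theorem 1.2]{MMO}, the variance at the edge carries an additional factor $|\phi'|$, where $\phi$ is the exterior conformal map. That factor cannot be present: for $V=|z|^2/R^2$ and $A=S_V$ it equals $1/R$, whereas the variance does not depend on $R$.
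\end{remark}

\subsection{Arbitrary sets and sharpness}

In the bulk no assumption on $A$ is needed to find the order of the entropy. Let
\[
a_n(z)=\frac n\pi\,\big|A\cap B(z,n^{-1/2})\big|
\]
be the local average of $1_A$ on the microscopic scale.

\begin{theorem}\label{thm:borel}
Let $V$ be admissible, $K\subset\Omega$ compact and $0<q\le\infty$. There are $c,C,n_0>0$, depending only on $V,K,q$, such that for all $n\ge n_0$ and all Borel sets $A\subset K$,
\[
c\,n\int_\C h_q(a_n(z))\,d^2z\le\Ent^q(A)\le C\,n\int_\C h_q(a_n(z))\,d^2z .
\]
\end{theorem}

For example, a von Koch snowflake in the bulk has entropy of order $n^{d/2}$ for every $q$, where $d=\log4/\log3$. Theorem \ref{thm:borel} is an analogue of the description of Schatten class Hankel operators on Fock spaces by local oscillation; see \cite{HV} and its references. It shows that hypothesis (a) of Theorem \ref{thm:main} cannot be weakened.

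\begin{corollary}\label{cor:sharp}
Let $V$ be admissible.
\begin{itemize}
\item[(i)] If a Borel set $A\Subset\Omega$ has infinite perimeter, then $\Ent^q(A)/\sqrt n\to\infty$ for every $q$.
\item[(ii)] Let $q<\frac12$. Every set of locally finite perimeter has $\Ent^q(A)=\mathcal O(n^{1-q})$. Given positive numbers $\varepsilon_n\to0$, every disc in $\Omega$ contains an open set $A$ of finite perimeter with
\[
\limsup_{n\to\infty}\frac{\Ent^q(A)}{\varepsilon_n\,n^{1-q}}=\infty .
\]
\item[(iii)] Every disc in $\Omega$ contains an open set $A$ such that $\Ent^1(A)\ge c\,(\log n)\Var_n(A)$ for infinitely many $n$.
\end{itemize}
\end{corollary}

This settles the question at the end of \cite[Section II]{ADM}, whether $\Ent^q(A)\le C\Var_n(A)$ with $C$ independent of $q>1$ and $A$. Note that $\sup_{q>1}\Ent^q=\Ent^1$. If $A$ has locally finite perimeter and the integral in \eqref{eq:main} is positive, then $\Ent^1(A)/\Var_n(A)\to4\pi^{3/2}c_1$. So the inequality holds for large $n$, with a universal constant. By (iii) it fails for general open sets.

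\subsection{Arbitrary weights and weak non-Hermiticity}

Now replace $e^{-nV}d^2z$ by any nonzero positive Borel measure $\mu$ on $\C$ that has no atoms and satisfies $\int(1+|z|^2)^{n-1}d\mu<\infty$. The overlap matrix and the entropy are defined as before. Let $\boldsymbol k(z,w)=\sum_{j<n}p_j(z)\overline{p_j(w)}$, and let $d\nu=\boldsymbol k(z,z)\,d\mu$ be the mean counting measure of the particles. The local interparticle distance is
\[
r(z)=\sup\{t>0:\ \nu(B(z,t))\le\tfrac12\}.
\]
It is positive, finite and $1$-Lipschitz.

\begin{theorem}[Holographic bound for any weight]\label{thm:universal}
Let $A$ be a bounded Borel set.
\begin{itemize}
\item[(i)] If $\partial A$ is a union of $N_0$ connected compact sets, then for every $q>0$
\[
\Ent^q(A)\le C_q\Big(N_0+\int_{\partial A}\frac{d\Hs}{r}\Big).
\]
\item[(ii)] If $d\nu\le\Lambda\,d^2z$, then $\Ent^q(A)\le C\sqrt\Lambda\,\Per(A)$ for every $q\ge\frac12$.
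\end{itemize}
The constant $C_q$ depends only on $q$, and $C$ is absolute.
\end{theorem}

The theorem allows hard walls, point charges and measures carried by curves. If $\mu$ lives on $\R$ and $d\nu\le\Lambda\,dx$, then $r(z)\ge\max(|\Im z|,1/4\Lambda)$. Applying (i) to a disc with diameter $[a,b]$ gives $\Ent^q([a,b])\le C_q\log(2+\Lambda(b-a))$. So the planar area law and the logarithmic bound in one dimension follow from a single inequality.

The elliptic Ginibre ensemble, $V(x+iy)=\frac{x^2}{1+\tau}+\frac{y^2}{1-\tau}$, connects the two dimensions. In \cite{ADM} the regimes $\tau=1-\kappa n^{-\alpha}$ were studied for smooth linear statistics. We obtain their entropy.

\begin{theorem}\label{thm:weak}
Let $\tau=1-\kappa n^{-\alpha}$ with $\kappa>0$ and $0<\alpha<1$. Let $A=\{x_1<\Re z<x_2\}$ with $-2<x_1<x_2<2$. For every $0<q\le\infty$,
\[
\lim_{n\to\infty}\frac{\Ent^q(A)}{n^{(1-\alpha)/2}}=c_q\sqrt{2\kappa}\,\Big(\sqrt{4-x_1^2}+\sqrt{4-x_2^2}\Big).
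\]
\end{theorem}

\subsection{Plan of the paper}

In Section II we prove Theorem \ref{thm:universal}. We split $1_A$ with Vitushkin's localization operator \cite{Vi} and use that a polynomial can be divided by its zeros. This division property has other uses for determinantal processes, see \cite{BR}. In Section III the same property turns traces into exact integrals over $\partial^*A$. Theorem \ref{thm:main} then follows from local limits of the kernel, and no off-diagonal estimate is needed. Section IV proves Theorem \ref{thm:borel} and Corollary \ref{cor:sharp}, and Section V proves Theorem \ref{thm:weak}. We do not obtain rates of convergence.

\section{The entropy for arbitrary weights}

Let $\W\subset L^2(\mu)$ be the polynomials of degree less than $n$, and $P$ the orthogonal projection onto $\W$. For bounded $f$, the Toeplitz and Hankel operators on $\W$ are
\[
T_fp=P(fp),\qquad H_fp=(1-P)(fp).
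\]
We write $T_A,H_A$ when $f=1_A$. The eigenvalues $\lambda_j$ of $T_A$ are those of $\mathbb A$, and $H_A^*H_A=T_A-T_A^2$. So the singular values $s_1\ge\dots\ge s_n$ of $H_A$ are the numbers $s(\lambda_j)$, where $s(\lambda)=\sqrt{\lambda(1-\lambda)}$. Since $h_q$ decreases in $q$, elementary estimates give
\begin{equation}\label{eq:hq}
h_q\le h_{1/2}=\log(1+2s)\le2s\quad(q\ge\tfrac12),\qquad h_q\le C_q\,s^{2q}\quad(q<\tfrac12).
\end{equation}
We use Rotfel'd's inequality \cite[Theorem IV.2.14]{Bh}. If $\Phi:[0,\infty)\to[0,\infty)$ is concave with $\Phi(0)=0$, then for operators of finite rank
\begin{equation}\label{eq:rot}
\sum_k\Phi(s_k(X+Y))\le\sum_k\Phi(s_k(X))+\sum_k\Phi(s_k(Y)).
\end{equation}

\subsection{Dividing by zeros}

For $g\in\W$ we have $|g(z)|^2\le\boldsymbol k(z,z)\|g\|^2$, and so $\int_E|g|^2d\mu\le\nu(E)\|g\|^2$.

\begin{lemma}\label{lem:div}
If $p=(z-w)^kg\in\W$ with $g$ a polynomial, then $\|g\|\le\sqrt2\,r(w)^{-k}\|p\|$. In particular,
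\begin{equation}\label{eq:point}
|p(z)|^2\le2\Big(\frac{|z-w|}{r(w)}\Big)^{2k}\boldsymbol k(z,z)\,\|p\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $g\in\W$, so the disc $B(w,r(w))$ carries at most half of $\|g\|^2$. Outside this disc $|g|\le r(w)^{-k}|p|$.
\end{proof}

\begin{lemma}\label{lem:lower}
For Borel sets $E_1,E_2\subset B(w,r(w)/4)$ we have $\|1_{E_2}P1_{E_1}\|\ge\frac34\sqrt{\nu(E_1)\nu(E_2)}$.
\end{lemma}

\begin{proof}
Write $P=\Pi+P'$, where $\Pi$ projects onto $e=\boldsymbol k(\cdot,w)/\sqrt{\boldsymbol k(w,w)}$ and $P'$ onto the polynomials vanishing at $w$. By \eqref{eq:point}, the kernel of $P'$ is at most $\frac18\boldsymbol k(z,z)$ on the diagonal over $B(w,r(w)/4)$. Hence $\|1_{E_i}P'\|^2\le\frac18\nu(E_i)$ and $\|1_{E_i}e\|^2\ge\frac78\nu(E_i)$. The triangle inequality gives the constant $\frac78-\frac18$.
\end{proof}

Let $\mathcal Cf(z)=\frac1\pi\int\frac{f(\zeta)}{z-\zeta}\,d^2\zeta$ be the Cauchy transform. For $f\in C_c^\infty(\C)$ we have $\mathcal C\bar\partial f=f$.

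\begin{lemma}\label{lem:piece}
Let $D=B(w,\rho)$ with $\rho\le r(w)/4$, and let $E\subset D$ be Borel. Let $\chi\in C_c^\infty(D)$ satisfy $|\chi|\le1$ and $|\nabla\chi|\le L/\rho$. Then $F=\chi1_E-\mathcal C(1_E\bar\partial\chi)$ satisfies
\[
s_{k+1}(H_F)\le C_L\,2^{-k}\big(\nu(E)+|E|/\rho^2\big)^{1/2},\qquad k\ge0 .
\]
\end{lemma}

\begin{proof}
The function $G=\mathcal C(1_E\bar\partial\chi)$ is continuous, holomorphic outside $\overline D$ and zero at infinity. Since $\int_E|z-\zeta|^{-1}d^2\zeta\le2\sqrt{\pi|E|}$, it is bounded by $b=CL\sqrt{|E|}/\rho$. Its Laurent series $\sum_{i\ge1}b_i(z-w)^{-i}$ therefore has $|b_i|\le b\rho^i$. Let $G_k$ be the sum of the first $k$ terms. Then
\[
|(z-w)^k(G-G_k)(z)|\le(k+1)\,b\rho^k
\]
on $\overline D$, and by the maximum principle on all of $\C$.

Let $p=(z-w)^kg\in\W$. Such $p$ form a subspace of codimension at most $k$. Since $G_kp\in\W$,
\[
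\|H_Fp\|\le\|1_Ep\|+\|(G-G_k)p\|\le\rho^k\big(\sqrt{\nu(E)}+(k+1)b\big)\|g\| .
\]
By Lemma \ref{lem:div}, $\rho^k\|g\|\le\sqrt2\,4^{-k}\|p\|$. The min-max principle finishes the proof.
\end{proof}

\subsection{Decomposition along the boundary}

Let $A$ be bounded, and let $\varrho\le r$ be a positive $1$-Lipschitz function. By Vitali's covering lemma there are $w_1,\dots,w_N\in\partial A$ with the following property. With $\rho_j=\varrho(w_j)/4$ and $D_j=B(w_j,\rho_j)$, the concentric discs $\frac1{10}D_j$ are disjoint and the discs $\frac12D_j$ cover $\partial A$. On $2D_j$ we have $2\rho_j\le\varrho\le6\rho_j$. So two intersecting discs $2D_i,2D_j$ have comparable radii, and each $2D_j$ meets at most $C$ others. Put
\[
\omega_j=\min_{E\in\{D_j\cap A,\ D_j\setminus A\}}\big(\nu(E)+|E|/\rho_j^2\big)^{1/2}\le2 .
\]

\begin{proposition}\label{prop:dec}
For $\Phi$ as in \eqref{eq:rot} we have, with an absolute constant $C$,
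\[
\sum_k\Phi(s_k)\le\sum_{j=1}^N\sum_{k\ge0}\Phi(C2^{-k}\omega_j).
\]
In particular, $\sum_ks_k^p\le C_pN$ for $0<p\le1$.
\end{proposition}

\begin{proof}
Take $\psi_j\in C_c^\infty(D_j)$ with values in $[0,1]$, equal to $1$ on $\frac12D_j$, and with $|\nabla\psi_j|\le C/\rho_j$. Put $\chi_j=\psi_j\prod_{i<j}(1-\psi_i)$. Then $|\nabla\chi_j|\le C/\rho_j$, and $\chi=\sum\chi_j$ equals $1$ near $\partial A$. Define
\[
F_j=\chi_j1_A-\mathcal C(1_A\bar\partial\chi_j).
\]
The function $(1-\chi)1_A$ lies in $C_c^\infty(\C)$, so it equals $-\mathcal C(1_A\bar\partial\chi)$. Hence $\sum_jF_j=1_A$ at every point.

Since $\chi_j=\mathcal C\bar\partial\chi_j$, replacing $A$ by its complement only changes the sign of $F_j$. Lemma \ref{lem:piece} thus gives $s_{k+1}(H_{F_j})\le C2^{-k}\omega_j$. Now apply \eqref{eq:rot} to $H_A=\sum_jH_{F_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
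(i) Take $\varrho=r$. At most $N_0$ of the disjoint discs $\frac1{10}D_j$ contain one of the connected sets. Each of the others contains a part of $\partial A$ of length at least $\rho_j/10$, on which $r\le5\rho_j$. Hence
\begin{equation}\label{eq:N}
N\le N_0+50\int_{\partial A}\frac{d\Hs}r ,
\end{equation}
and (i) follows from Proposition \ref{prop:dec} and \eqref{eq:hq}.

(ii) Assume $\Per(A)<\infty$, and let $\pi_A=\Hs|_{\partial^*A}$. Take for $\varrho$ the constant $(2\pi\Lambda)^{-1/2}\le r$, and let $\rho=\varrho/4$. The relative isoperimetric inequality \cite[Section 3.4]{AFP} gives
\begin{equation}\label{eq:iso}
\omega_j\le\frac C\rho\min\big(|D_j\cap A|,|D_j\setminus A|\big)^{1/2}\le\frac C\rho\,\pi_A(D_j).
\end{equation}
By Proposition \ref{prop:dec} and the bounded overlap,
\begin{equation}\label{eq:S1}
\sum_ks_k\le C\sqrt\Lambda\,\Per(A).
\end{equation}
Now use \eqref{eq:hq}.
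\end{proof}

\section{The limit of the entropy}

From now on $d\mu=e^{-nV}d^2z$. We identify $\W$ with the space of functions $pe^{-nV/2}$ in $L^2(\C)$. Then $P$ has kernel $\K$, and $d\nu=\K(z,z)\,d^2z$.

\subsection{Summary of known results}

\emph{The obstacle function} \cite{Be,HM,AHM}. Let $\check V$ be the largest subharmonic minorant of $V$ that is $2\log|z|+\mathcal O(1)$ at infinity. It is locally $C^{1,1}$. Put $u=V-\check V\ge0$. The set $S^*=\{u=0\}$ is compact, and $\Delta\check V=1_{S^*}\Delta V$ almost everywhere. The droplet is the support of $\Delta\check V$. So within $\{\Delta V>0\}$ the sets $S_V\subset S^*$ differ by a set of area zero. By the growth of $\check V$,
\begin{equation}\label{eq:poly}
\text{every entire function in }L^2(e^{-n\check V})\text{ is a polynomial of degree less than }n .
\end{equation}

\emph{Kernel bounds} \cite{AHM}. Suppose that $M>0$ and $\Delta V\le M$ on $B(z,2/\sqrt{nM})$. Then $|p|^2e^{-nV+nM|\cdot-z|^2/4}$ is subharmonic on this disc, and the mean value inequality gives
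\begin{equation}\label{eq:local}
\K(z,z)\le\frac e{4\pi}\,nM .
\end{equation}
If one $M$ works for all $z\in S^*$, the maximum principle for $\log|p|^2-n\check V$ outside $S^*$ gives
\begin{equation}\label{eq:global}
\K(z,z)\le\frac e{4\pi}\,nM\,e^{-nu(z)},\qquad z\in\C .
\end{equation}

\emph{H\"ormander's estimate} \cite{Ho,AHM}. Let $\Psi$ be subharmonic and locally $C^{1,1}$ on $\C$. Let $f$ be bounded with compact support, and suppose that $\Delta\Psi\ge\sigma>0$ near this support. Then $\bar\partial v=f$ has a solution with
\begin{equation}\label{eq:hor}
\int|v|^2e^{-\Psi}\le\frac4\sigma\int|f|^2e^{-\Psi}.
\end{equation}

\emph{De Giorgi's theorem} \cite[Theorem 3.59]{AFP}. If $A$ has finite perimeter, then $\bar\partial1_A=-\frac12\vec n\,\pi_A$. Let $w\in\partial^*A$ and use the coordinate $\zeta$ given by $z=w+t\vec n(w)\zeta$. As $t\downarrow0$, the set $A$ converges in $L^1_{\rm loc}$ to $\mathbb H=\{\Re\zeta<0\}$, and $\pi_A/t$ converges vaguely to length on $i\R$. In particular, $\pi_A(B(w,t))/t\to2$.

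\emph{Global solutions of the obstacle problem} \cite{Ca}, \cite[Chapter 5]{PSU}. If $U\ge0$ has bounded second derivatives on $\C$ and $\Delta U=4\cdot1_{\{U>0\}}$, then $U$ is convex.

\subsection{A boundary integral representation}

Let $e_w=\K(\cdot,w)/\sqrt{\K(w,w)}$.

\begin{proposition}\label{prop:boundary}
Let $A$ be bounded and of finite perimeter. Let $g:[0,1]\to\R$ be continuous and $h(\lambda)=\lambda(1-\lambda)g(\lambda)$. With $v_w=H_Ag(T_A)e_w$ we have
\[
\Tr h(T_A)=\int_{\partial^*A}J_n\,d\Hs,\qquad J_n(w)=\frac{\vec n(w)}{2\pi}\int_\C\frac{e_w(z)\overline{v_w(z)}}{w-z}\,d^2z .
\]
Moreover, for every $t>0$,
\begin{equation}\label{eq:J}
|J_n(w)|\le\|g\|_\infty\Big(2t\sup_{z\in B(w,t)}\K(z,z)+\frac1{2\pi t}\Big).
\end{equation}
\end{proposition}

\begin{proof}
For almost every $z$,
\[
1_A(z)=\mathcal C(\bar\partial1_A)(z)=\frac1{2\pi}\int_{\partial^*A}\frac{\vec n(w)}{w-z}\,d\Hs(w).
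\]
Let $(\phi_i)$ be an orthonormal basis of $\W$. The range of $H_A$ is orthogonal to $\W$, so
\[
\Tr h(T_A)=\sum_i\langle1_A\phi_i,H_Ag(T_A)\phi_i\rangle=\int_\C1_A\,\Xi\;d^2z,\qquad\Xi=\sum_i\phi_i\,\overline{H_Ag(T_A)\phi_i}.
\]
The function $\Xi$ is bounded and integrable. By Fubini's theorem the trace is the integral over $\partial^*A$ of $\frac{\vec n(w)}{2\pi}\int\frac{\Xi(z)}{w-z}d^2z$.

Now $\Xi$ does not depend on the basis. For given $w$ choose $\phi_1=e_w$. The other $\phi_i$ then vanish at $w$, so $\phi_i(z)/(w-z)$ lies in $\W$ and is orthogonal to the range of $H_A$. Only the term $i=1$ remains, and it is $J_n(w)$.

Finally, $v_w=1_A\phi-T_A\phi$ with $\phi=g(T_A)e_w$. Hence $\|v_w\|\le\|g\|_\infty$ and
\begin{equation}\label{eq:ev}
|e_w(z)v_w(z)|\le2\|g\|_\infty\K(z,z).
\end{equation}
Use \eqref{eq:ev} on $B(w,t)$ and the Cauchy--Schwarz inequality outside it.
\end{proof}

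\subsection{Local limits}

Write $\zeta=x+iy$. The Bargmann transform
\[
\mathcal B\xi(\zeta)=c_0\,e^{-ixy}\int_\R\xi(t)\,e^{-(x-t)^2+2ity}\,dt,\qquad c_0^2=\sqrt2\,\pi^{-3/2},
\]
maps $L^2(\R)$ unitarily onto the space of functions $Fe^{-|\zeta|^2/2}\in L^2(\C)$ with $F$ entire. By Plancherel's theorem in $y$, the operator $\mathcal B^*1_{\mathbb H}\mathcal B$ is multiplication by
\[
\lambda(t)=\sqrt{2/\pi}\int_{-\infty}^0e^{-2(x-t)^2}dx=\tfrac12\erfc(\sqrt2\,t).
\]
Let $I$ be one of the sets $\R$, $(-\infty,0]$, $[0,\infty)$, $\{0\}$. Let $P_I$ be the projection onto $\mathcal F_I=\mathcal BL^2(I)$, and $K_I$ its kernel. For $I\ne\{0\}$, the normalized kernel at $0$ is $\mathcal B\xi_I$, where $\xi_I$ is the unit vector proportional to $1_Ie^{-t^2}$.

In this subsection the potential may depend on $n$. Let $z=w_n+\ell_n\vec n_n\zeta$ with $\ell_n>0$ and $|\vec n_n|=1$. Let $\Theta_n$ be polynomials with $\Theta_n(0)$ real, and put
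\[
\varphi_n(\zeta)=nV(z)-2\Re\Theta_n(\zeta),\qquad u_n(\zeta)=nu(z),\qquad\check\varphi_n=\varphi_n-u_n .
\]
The unitary map $\phi\mapsto\ell_ne^{-i\Im\Theta_n(\zeta)}\phi(z)$ takes $\W$ to a space $\W_n$ of functions $Fe^{-\varphi_n/2}$ with $F$ entire. Let $P_n$ and $K_n$ be its projection and kernel. We assume the following, with $U(\zeta)=2\dist(x,I)^2$.
\begin{itemize}
\item[(H1)] $\varphi_n\to|\zeta|^2$ in $C^2_{\rm loc}$, and $u_n\to U$ locally uniformly.
\item[(H2)] $K_n(\zeta,\zeta)\le Ce^{-u_n(\zeta)}$ on $\C$.
\item[(H3)] If $I\ne\{0\}$, then $u_n=0$ on a fixed disc $B(\zeta_0,1)$ for all large $n$.
\end{itemize}
For a fixed potential and $w_n\to w$ with $\Delta V(w)>0$, we take $\ell_n=2/\sqrt{n\Delta V(w)}$. We choose $2\Re\Theta_n$ to be the harmonic part of the second order Taylor polynomial of $nV$ at $w_n$. Then the first part of (H1) holds, and (H2) follows from \eqref{eq:global}.

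Step 1 below is the Paley--Wiener argument of Cronvall and Wennman \cite{CW}, who proved edge universality for analytic data. Step 2 takes the place of their construction of peak functions.

\begin{lemma}\label{lem:mosco}
Under (H1)--(H3), $P_n\to P_I$ strongly and $K_n(\cdot,0)\to K_I(\cdot,0)$ in $L^2$. If $I=\{0\}$, then $K_n(\zeta,\zeta)\to0$ locally uniformly.
\end{lemma}

\begin{proof}
\emph{Step 1: every bounded sequence $\phi_n\in\W_n$ has a subsequence converging weakly and locally uniformly to an element of $\mathcal F_I$.} By (H1), (H2) and Montel's theorem, a subsequence converges in this way to some $\phi=\mathcal B\xi$ with $|\phi|\le Ce^{-U/2}$.

Suppose that $I\subset(-\infty,0]$. Then $|\phi|\le Ce^{-x^2}$ for $x>0$. This says that the Fourier transforms of $\xi(t)e^{-t^2+2tx}$ are bounded, uniformly in $x>0$. For $\gamma\in C_c^\infty(0,\infty)$, the function $\gamma(t)e^{-2tx}$ tends to $0$ in the Schwartz space as $x\to\infty$. Pairing the two gives $\int\xi e^{-t^2}\gamma\,dt=0$. So $\xi=0$ on $(0,\infty)$. The case $I\subset[0,\infty)$ is symmetric.

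For $I=\{0\}$ all limits vanish. By the extremal property of $K_n(\zeta,\zeta)$, this gives the last assertion.

\emph{Step 2: $\dist(\phi,\W_n)\to0$ for every $\phi\in\mathcal F_I$.} By density we may assume that $\phi=\mathcal B\xi=Fe^{-|\zeta|^2/2}$ with $\xi\in C_c^\infty(\mathring I)$. On the support of $\xi$ we have $\dist(x,I)^2-(x-t)^2\le C-c|x|$. Integrating by parts in $t$, we see that $|\phi|^2e^U$ decays faster than any power of $|\zeta|$.

Let $\mathcal L_t(\zeta)$ equal $\log|\zeta-\zeta_0|^2$ outside $B(\zeta_0,t)$ and $\log t^2+|\zeta-\zeta_0|^2/t^2-1$ inside. For $R\ge1$ put $\psi=\frac12(\mathcal L_{3R}-\mathcal L_1)$. Then
\[
0\le\psi\le\log3R,\qquad\Delta\psi=\frac2{9R^2}1_{B(\zeta_0,3R)}-2\cdot1_{B(\zeta_0,1)} .
\]
By (H1) and (H3), $\Delta\check\varphi_n\ge2$ on $B(\zeta_0,1)$ for large $n$. So $\Psi=\check\varphi_n+\psi$ is subharmonic, with $\Delta\Psi\ge2/(9R^2)$ on $B(\zeta_0,3R)$.

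Let $\chi$ be a smooth cutoff, equal to $1$ on $B(\zeta_0,R)$, supported in $B(\zeta_0,2R)$, and with $|\nabla\chi|\le C$. By \eqref{eq:hor} there is $v_n$ with $\bar\partial v_n=F\bar\partial\chi$ and
\[
\int|v_n|^2e^{-\varphi_n}\le\int|v_n|^2e^{-\check\varphi_n}\le CR^3\int|F\bar\partial\chi|^2e^{-\check\varphi_n}.
\]
The function $\chi F-v_n$ is entire and lies in $L^2(e^{-\check\varphi_n})$. By \eqref{eq:poly}, $(\chi F-v_n)e^{-\varphi_n/2}\in\W_n$. Hence
\[
\limsup_{n\to\infty}\dist(\phi,\W_n)\le\|(1-\chi)\phi\|+C\Big(R^3\int_{|\zeta-\zeta_0|\ge R}|\phi|^2e^U\Big)^{1/2}.
\]
The right-hand side tends to $0$ as $R\to\infty$.

\emph{Step 3.} For $\phi\in\mathcal F_I$, Step 2 gives $P_n\phi\to\phi$. For $\phi\perp\mathcal F_I$, Step 1 gives $\|P_n\phi\|^2=\langle P_n\phi,\phi\rangle\to0$. So $P_n\to P_I$ strongly. By Step 1, $P_n\phi(0)\to P_I\phi(0)$ for every $\phi\in L^2$. This means that $K_n(\cdot,0)\to K_I(\cdot,0)$ weakly, and then locally uniformly by Step 1 again. Since $\|K_n(\cdot,0)\|^2=K_n(0,0)$, the norms converge too.
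\end{proof}

\begin{lemma}\label{lem:Jlimit}
In the setting of Proposition \ref{prop:boundary}, let $w_n\in\partial^*A$ and $\vec n_n=\vec n(w_n)$. Assume (H1)--(H3), and assume that $A$ converges to $\mathbb H$ in $L^1_{\rm loc}$ in the coordinate $\zeta$. Then
\[
\lim_{n\to\infty}\ell_nJ_n(w_n)=\frac1\pi\int_Ih(\lambda(t))\,dt .
\]
\end{lemma}

\begin{proof}
If $I=\{0\}$, use Lemma \ref{lem:mosco} and \eqref{eq:J} with $t=R\ell_n$, and let $R\to\infty$.

Otherwise, Lemma \ref{lem:mosco} shows that the rescaled operators $P1_AP$ converge strongly to $P_I1_{\mathbb H}P_I$. The same then holds for continuous functions of them. So the rescaled $e_{w_n}$ and $v_{w_n}$ converge in $L^2$ to
\[
e=\mathcal B\xi_I,\qquad v=1_{\mathbb H}\,\mathcal B\big(g(\lambda)\xi_I\big)-\mathcal B\big(\lambda g(\lambda)\xi_I\big).
\]
Their products are uniformly bounded, by \eqref{eq:ev} and (H2). Hence $\ell_nJ_n(w_n)\to-\frac1{2\pi}\int e\bar v\,\zeta^{-1}d^2\zeta$. We have
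\[
e\bar v=c_0^2\iint\xi_I(t')\,\xi_I(t)\,g(\lambda(t))\,\big(1_{x<0}-\lambda(t)\big)\,e^{-(x-t')^2-(x-t)^2+2i(t'-t)y}\,dt'\,dt .
\]
For fixed $x\ne0$ we integrate in $y$ by Plancherel's theorem, using
\[
\int_\R\frac{e^{2i(t'-t)y}}{x+iy}\,dy=2\pi e^{-2(t'-t)x}\big(1_{x>0,\,t'>t}-1_{x<0,\,t'<t}\big).
\]
The exponents add up to $-2(x-t)^2+t^2-t'^2$, and $\xi_I(t')\xi_I(t)e^{t^2-t'^2}=\xi_I(t')^2\,1_I(t)$.

Now integrate in $x$. The half-line $x>0$ gives $-2\pi\sqrt{\pi/2}\,\lambda(t)(1-\lambda(t))1_{t'>t}$. The half-line $x<0$ gives the same expression with $1_{t'<t}$. Since $\int\xi_I^2=1$, the limit is $c_0^2\sqrt{\pi/2}\int_Ih(\lambda(t))\,dt$, and $c_0^2\sqrt{\pi/2}=1/\pi$.
\end{proof}

\subsection{The edge along a set of finite perimeter}

The edge of a $C^2$ potential can be irregular, but we only need it at almost every point of $\partial^*A$. The alternative between densities $0$ and $\frac12$ is in the spirit of Caffarelli \cite{Ca} and Blank \cite{Bl}.

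\begin{lemma}\label{lem:edge}
Let $A$ have finite perimeter, and let $\Gamma=\partial^*A\cap\partial S^*\cap\{\Delta V>0\}$. For $\Hs$-almost every $w\in\Gamma$, conditions (H1)--(H3) hold with $w_n=w$, $\vec n_n=\vec n(w)$ and a set $I=I(w)\ne\R$. If $I$ is a half-line then $\theta(w)=\frac12$, and if $I=\{0\}$ then $\theta(w)=0$.
\end{lemma}

\begin{proof}
Almost every $w\in\Gamma$ is a density point of $\Gamma$ for the measure $\pi_A$. Fix such a point and put
\[
U_t(\zeta)=\frac{4\,u(w+t\vec n(w)\zeta)}{t^2\Delta V(w)},
\]
so that $u_n=U_{\ell_n}$. We have $U_t(0)=0$ and $\nabla U_t(0)=0$, and the second derivatives are uniformly bounded on $|\zeta|\le1/t$. So $(U_t)$ is precompact in $C^1_{\rm loc}$ as $t\downarrow0$. Also $\Delta U_t=(4+o(1))1_{\{U_t>0\}}$ on compact sets. The maximum principle for $U_t-\frac12|\zeta-\zeta_1|^2$ in $\{U_t>0\}$ therefore gives
\begin{equation}\label{eq:nondeg}
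\sup_{B(\zeta_1,\delta)}U_t\ge\delta^2/2\qquad\text{if }\zeta_1\in\overline{\{U_t>0\}},
\end{equation}
for $\zeta_1$ and $\delta$ bounded and $t$ small.

Every limit $U$ is a global solution of the obstacle problem, and so it is convex. By De Giorgi's theorem and the choice of $w$, every point of $i\R$ is a limit of rescaled points of $\Gamma$. So $U=0$ on $i\R$. By \eqref{eq:nondeg}, $U$ does not vanish identically near $0$. A convex function that is constant on a line is constant on all parallel lines. Hence
\[
U=U^b:=2\dist(x,I_b)^2,
\]
where $I_b$ is the closed interval between $0$ and some $b\in[-\infty,\infty]$.

Note that $U_{t_i}\to U^b$ and $\sigma_i\to\sigma>0$ imply $U_{\sigma_it_i}\to U^{b/\sigma}$. Note also that $U^b(1)\le\frac12$ if and only if $b\ge\frac12$, and that then $U^{2b}(1)=0$. By compactness, for all small $t$,
\[
U_t(1)\le\tfrac12\quad\Longrightarrow\quad U_{t/2}(1)\le\tfrac12 .
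\]
Suppose that some limit has $b>0$. After rescaling we may assume $b\ge1$, so $U_t(1)\le\frac12$ for arbitrarily small $t$. The implication above then gives this inequality along a whole sequence $2^{-k}t_0$.

Now let $U^b=\lim U_{t_i}$ be any limit, and let $R\ge1$. Choose $\sigma_i\in[R,2R]$ such that $\sigma_it_i$ belongs to that sequence. Passing to a limit $\sigma$ of the $\sigma_i$, we get $b/\sigma\ge\frac12$, and so $b\ge R/2$. Thus every limit has $b=+\infty$.

In the same way, if one limit has $b<0$, then all have $b=-\infty$. Otherwise all have $b=0$. In each case $U_t$ converges, which proves (H1). Condition (H3) follows from \eqref{eq:nondeg}. Finally, $\Delta U_t\to\Delta U$ in the sense of distributions. So the indicator of the rescaled set $S^*$ converges weak-$*$ to that of $\{x\in I\}$, which gives $\theta(w)$.
\end{proof}

\subsection{The trace formula}

For $w\in\partial^*A$ with $\Delta V(w)>0$, put $I(w)=\R$ if $w$ is an interior point of $S^*$, and $I(w)=\{0\}$ if $w\notin S^*$. On $\partial S^*$ let $I(w)$ be given by Lemma \ref{lem:edge}.

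\begin{theorem}\label{thm:szego}
Let $V$ be admissible, and let $h:[0,1]\to\R$ be H\"older continuous with $h(0)=h(1)=0$. Assume either that $A$ has locally finite perimeter and $|h|\le Cs$, or that $A$ satisfies the covering condition in Theorem \ref{thm:main}(b). Then
\[
\lim_{n\to\infty}\frac{\Tr h(\mathbb A)}{\sqrt n}=\frac1{2\pi}\int_{\partial^*A\cap\{\Delta V>0\}}\sqrt{\Delta V(w)}\int_{I(w)}h(\lambda(t))\,dt\;d\Hs(w).
\]
\end{theorem}

\begin{proof}
\emph{Reduction to bounded sets.} Choose $R$ with $S^*\subset B(0,R/2)$. For $|z|\ge R$ we have $u(z)\ge c\log(2+|z|)$. By \eqref{eq:global}, replacing $A$ by $A\cap B(0,R)$ changes $T_A$ by $\mathcal O(e^{-cn})$ in norm. The eigenvalues change by at most this amount. As $h$ is H\"older continuous, the trace changes by $o(1)$. The hypotheses and the right-hand side are unaffected. So we assume that $A$ is bounded.

\emph{The case $h=\lambda(1-\lambda)g$ with $g$ continuous.} We use Proposition \ref{prop:boundary}. By \eqref{eq:global} and \eqref{eq:J} with $t=n^{-1/2}$, we have $|J_n|\le C\sqrt n$. So it suffices to find the limit of $J_n(w)/\sqrt n$ almost everywhere.

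Suppose that $w\notin S^*$ or $\Delta V(w)\le0$. By \eqref{eq:global} or \eqref{eq:local}, $\K(z,z)=o(n)$ on $B(w,R'/\sqrt n)$ for every $R'$. Then \eqref{eq:J} gives $J_n(w)=o(\sqrt n)$.

At almost every other point, (H1)--(H3) hold with $I=I(w)$. This is Lemma \ref{lem:edge} on $\partial S^*$, and it is clear in the interior of $S^*$. Lemma \ref{lem:Jlimit} applies by De Giorgi's theorem, and $1/\ell_n=\frac12\sqrt{n\Delta V(w)}$. This proves the formula for such $h$.

\emph{General $h$.} We have $|h|\le Cs^p$ for some $p\in(0,1]$, with $p=1$ under the first hypothesis. Let $\beta:[0,\infty)\to[0,1]$ be continuous, zero on $[0,\frac12]$ and one on $[1,\infty)$. The previous case applies to $h\,\beta(s/\varepsilon)$, which differs from $h$ by at most $C\min(s,\varepsilon)^p$. Since $s(\lambda(t))^p$ is integrable, it remains to prove
\begin{equation}\label{eq:UI}
\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\frac1{\sqrt n}\sum_k\min(s_k,\varepsilon)^p=0 .
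\end{equation}
We use the discs $D_j$ from the proof of Theorem \ref{thm:universal}(ii), with $\Lambda=Cn$ given by \eqref{eq:global}. Their radius $\rho$ is a constant multiple of $n^{-1/2}$.

Under the covering condition $N\le C\sqrt n$. By Proposition \ref{prop:dec}, the sum in \eqref{eq:UI} is then at most $\varepsilon^{p/2}\sum s_k^{p/2}\le C\varepsilon^{p/2}\sqrt n$.

Under the first hypothesis, apply Proposition \ref{prop:dec} with $\Phi=\min(\cdot,\varepsilon)$. Call $j$ heavy if $\pi_A(2D_j)\ge\rho$. There are at most $C\Per(A)/\rho$ heavy indices, and each contributes at most $\sum_k\min(C2^{-k},\varepsilon)\le C\sqrt\varepsilon$. If $j$ is not heavy, then $\pi_A(B(z,\rho))<\rho$ for all $z\in D_j$. By \eqref{eq:iso}, these indices contribute in total at most
\[
\frac C\rho\,\pi_A\big(\{z:\ \pi_A(B(z,\rho))<\rho\}\big).
\]
This is $o(1/\rho)$, because $\pi_A(B(z,\rho))/\rho\to2$ at every point of $\partial^*A$. This proves \eqref{eq:UI}.
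\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $h_q$ is H\"older continuous, and $h_q\le2s$ for $q\ge\frac12$. So Theorem \ref{thm:szego} applies. Since $\lambda(-t)=1-\lambda(t)$, the function $h_q(\lambda(t))$ is even. By Lemma \ref{lem:edge}, we get $\frac1{2\pi}\int_{I(w)}h_q(\lambda(t))\,dt=c_q\,\theta(w)$.
\end{proof}

\section{Arbitrary Borel sets in the bulk}

Put $\Phi(x)=x^{\min(q,1)}$ for $q\ne1$, and $\Phi(x)=x\log(1+1/x)$ for $q=1$. This function is concave and increasing, and hence subadditive. With constants depending only on $q$,
\begin{equation}\label{eq:Phi}
h_q(\lambda)\asymp\Phi(\lambda(1-\lambda)),\qquad\sum_{k\ge0}\Phi(2^{-k}x)\le C\Phi(x)\quad(0\le x\le1).
\end{equation}
So $\Ent^q(A)\asymp\sum_k\Phi(s_k^2)$. For a set $E$ we define its minority fraction by
\[
m(E)=\frac{\min(|E\cap A|,|E\setminus A|)}{|E|}.
\]

Let $K'\subset\Omega$ be a compact neighbourhood of $K$. Lemma \ref{lem:mosco} with $I=\R$ applies to every convergent sequence $w_n\in K'$. Together with \eqref{eq:global} it gives $\K(z,z)\asymp n$ on $K'$ for large $n$, a known fact \cite{Be}.

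By \eqref{eq:global} we can fix $\delta=c\,n^{-1/2}$ with $3\delta\le\min(n^{-1/2},\frac14\inf r)$. Let $\mathcal Q$ be the family of open axis-parallel squares of side $2\delta$ with centres in $\delta\mathbb Z^2$. Put
\[
\Sigma=\sum_{Q\in\mathcal Q}\Phi(m(Q)).
\]
All constants below depend only on $V$, $K$ and $q$.

\begin{lemma}\label{lem:grid}
For every disc $B$ of radius at least $3\delta$, we have $m(B)\le4\sum_{Q\cap B\ne\emptyset}m(Q)$. Moreover, $\Sigma\asymp n\int h_q(a_n)\,d^2z$.
\end{lemma}

\begin{proof}
The first claim is trivial if one of the squares has $m(Q)\ge\frac18$. Otherwise, two intersecting squares share at least a quarter of their area. So the same one of $A$ and $A^c$ is in the majority in both. As $B$ is connected, this holds for all squares meeting $B$. Hence $|B|\,m(B)\le\sum|Q|\,m(Q)$, and $|Q|\le|B|$.

Let $B_z=B(z,n^{-1/2})$, so that $h_q(a_n(z))\asymp\Phi(m(B_z))$. The first claim and subadditivity give $n\int\Phi(m(B_z))\,d^2z\le C\Sigma$. Conversely, $z\in Q$ implies $Q\subset B_z$ and so $m(Q)\le Cm(B_z)$. Average over $z\in Q$ and sum over $Q$.
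\end{proof}

\begin{lemma}\label{lem:low}
For large $n$ we have $\Sigma\le C\sum_k\Phi(s_k^2)$.
\end{lemma}

\begin{proof}
Squares with $m(Q)>0$ lie in $K'$. Divide them into four families of disjoint squares. Divide each family in two, according to whether $A$ or $A^c$ is in the minority. It suffices to treat one of the eight families. By symmetry we suppose that $A$ is in the minority.

Fix $i\ge1$, and let $Q_1,\dots,Q_{L}$, $L=L_i$, be the squares of the family with $2^{-i-1}<m(Q)\le2^{-i}$. Then $\nu(Q_l\cap A)\asymp2^{-i}$ and $\nu(Q_l\setminus A)\asymp1$. By Lemma \ref{lem:lower} there are unit vectors $f_l$ supported in $Q_l\cap A$ and $g_l$ supported in $Q_l\setminus A$ with
\[
\langle Pf_l,g_l\rangle\ge c_*2^{-i/2},
\]
where $c_*>0$ is a constant. The $L\times L$ matrix $Y=(\langle Pf_l,g_{l'}\rangle)$ is a compression of $1_{A^c}P1_A$. That operator has the same nonzero singular values as $H_A$. Hence $s_k(Y)\le s_k$. Moreover,
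\[
\sum_ks_k(Y)\ge\Tr Y\ge c_*L2^{-i/2},\qquad\sum_ks_k(Y)^2\le\sum_l\|Pf_l\|^2\le\sum_l\nu(Q_l\cap A)\le CL2^{-i}.
\]
The singular values of $Y$ below $\frac12c_*2^{-i/2}$ sum to at most $\frac12c_*L2^{-i/2}$. By the Cauchy--Schwarz inequality, at least $cL$ of them are not below this value. Thus $L_i\le C\,\#\{k:2^{-i}\le Cs_k^2\}$. By \eqref{eq:Phi},
\[
\sum_iL_i\Phi(2^{-i})\le C\sum_k\ \sum_{i:\,2^{-i}\le Cs_k^2}\Phi(2^{-i})\le C\sum_k\Phi(s_k^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:up}
For large $n$ we have $\sum_k\Phi(s_k^2)\le C\Sigma$.
\end{lemma}

\begin{proof}
We use H\"ormander's estimate, as in \cite{HV}. Let $f=1_A*\eta_\delta$, where $\eta_\delta$ is a standard mollifier supported in $B(0,\delta)$. Then $f$ is supported in $K'$, where $\check V=V$.

For $\phi=pe^{-nV/2}\in\W$, solve $\bar\partial v=p\,\bar\partial f$ by \eqref{eq:hor} with $\Psi=n\check V$. By \eqref{eq:poly}, $fp-v$ is a polynomial of degree less than $n$. So
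\[
\|H_f\phi\|^2\le\int|v|^2e^{-nV}\le\frac Cn\int|\nabla f|^2|\phi|^2 .
\]
Since $H_A=H_{1_A-f}+H_f$, it follows that
\[
H_A^*H_A\le C\sum_QT_{W1_Q},\qquad W=|1_A-f|^2+\delta^2|\nabla f|^2 .
\]
Let $B_Q$ be the disc of radius $3\delta$ concentric with $Q$. The function $W$ does not change when $A$ is replaced by $A^c$. Young's inequality therefore gives $\int_QW\,d\nu\le Cm(B_Q)$.

Apply \eqref{eq:point} to the functions that vanish to order $k$ at the centre of $Q$. It shows that the $(k+1)$st eigenvalue of $T_{W1_Q}$ is at most $C2^{-k}m(B_Q)$. By \eqref{eq:rot} and \eqref{eq:Phi}, we get $\sum_k\Phi(s_k^2)\le C\sum_Q\Phi(m(B_Q))$. By Lemma \ref{lem:grid} this is at most $C\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
Combine Lemmas \ref{lem:grid}, \ref{lem:low} and \ref{lem:up}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
(i) Let $f_n=1_A*\eta_t$ with $t=n^{-1/2}$. Then $|\nabla f_n|\le C\sqrt n\min(a_n,1-a_n)\le C\sqrt n\,h_q(a_n)$. By Theorem \ref{thm:borel}, $\Ent^q(A)\ge c\sqrt n\int|\nabla f_n|$. The integral tends to infinity, by the lower semicontinuity of the total variation.

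(ii) As in the proof of Theorem \ref{thm:szego}, we may take $A$ bounded. By H\"older's inequality and \eqref{eq:S1},
\[
\sum_ks_k^{2q}\le n^{1-2q}\Big(\sum_ks_k\Big)^{2q}\le Cn^{1-q}.
\]
With \eqref{eq:hq} this gives the upper bound.

For the example, take disjoint discs $G_i$ of area $b_i$ in a compact part of the given disc. Take also rapidly increasing integers $n_i$. Let $A_i$ be the union of the open discs of radius $\rho_i\le\frac12n_i^{-1/2}$ centred at the points of $4n_i^{-1/2}\mathbb Z^2\cap\frac12G_i$. There are $\asymp b_in_i$ of them. Put $A=\bigcup A_i$. For $n=n_i$ we have $a_n=n\rho_i^2$ on a set of area at least $cb_i$. Theorem \ref{thm:borel} gives
\begin{equation}\label{eq:dust}
\Ent^q(A)\ge c\,b_i\,n\,h_q(n\rho_i^2),\qquad n=n_i .
\end{equation}
Choose $\rho_i=1/n_i$, and $n_i$ so large that $\varepsilon_{n_i}\le b_i/i$. Then $\Per(A)\le C\sum b_i<\infty$, and \eqref{eq:dust} is at least $c\,i\,\varepsilon_nn^{1-q}$.

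(iii) Choose $\rho_i=n_i^{-5/8}$ instead. Then \eqref{eq:dust} gives $\Ent^1(A)\ge cb_in^{3/4}\log n$ for $n=n_i$. The set $\bigcup_{j<i}A_j$ is a finite union of discs. So Theorem \ref{thm:borel} with $q=2$ gives
\[
\Var_n(A)\le Cn\int\min(a_n,1-a_n)\,d^2z\le C_{i}\sqrt n+Cn\sum_{j\ge i}|A_j|,
\]
where $C_i$ does not depend on $n_i,n_{i+1},\dots$. Since $|A_j|\asymp b_jn_j^{-1/4}$, this is at most $Cb_in^{3/4}$ if the $n_j$ increase fast enough.
\end{proof}

\section{The weak non-Hermiticity regime}

For the elliptic Ginibre ensemble $\Delta V=4/(1-\tau^2)$, and we put $\ell=\sqrt{(1-\tau^2)/n}$. The set $S^*=S_V$ is the ellipse $\mathcal E_\tau$ with semi-axes $1\pm\tau$. We write it as $\{|y|\le y_\tau(x)\}$, and we put $d(z)=\dist(z,\mathcal E_\tau)$. Outside $\mathcal E_\tau$ we have $\partial\check V=1/\psi$, where $\psi(z)=\frac12(z+\sqrt{z^2-4\tau})$ and $|\psi|\ge1$. This follows from the Cauchy transform of the ellipse, computed for example in \cite[Section VI]{ADM}.

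\begin{lemma}\label{lem:ell}
Fix $x_0<2$. For $\tau$ close to $1$ and $|\Re z|\le x_0$, we have $\K(z,z)\le C\ell^{-2}e^{-d(z)^2/2\ell^2}$.
\end{lemma}

\begin{proof}
In this strip and outside $\mathcal E_\tau$,
\[
|\partial_y^2\check V|\le2|\partial^2\check V|=\frac2{|\psi|\,|z^2-4\tau|^{1/2}}\le C .
\]
So $\partial_y^2u\ge1/(1-\tau)$ there, for $\tau$ close to $1$. Since $u$ and $\nabla u$ vanish on $\mathcal E_\tau$, two integrations in $y$ give $nu\ge d^2/2\ell^2$. Now use \eqref{eq:global} with $M=\Delta V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
By Lemma \ref{lem:ell} we may replace $A$ by the rectangle $A\cap\{|\Im z|<1\}$, with an error $o(1)$. For $w\in\partial A$, apply the lemma on the disc of radius $t=c(\ell+d(w))$, with $c$ small. Together with \eqref{eq:J} this gives
\[
r(w)\ge c(\ell+d(w)),\qquad|J_n(w)|\le\frac{C\|g\|_\infty}{\ell+d(w)} .
\]
On the vertical sides $d(x_i+iy)\ge c(|y|-y_\tau(x_i))$, because $\mathcal E_\tau$ is convex and has bounded slope at $x_i$. Hence $1/(\ell+d)$ has integral $\mathcal O(\log n)$ over $\partial A\setminus\mathcal E_\tau$. On the other hand,
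\begin{equation}\label{eq:len}
\frac{\Hs(\partial A\cap\mathcal E_\tau)}{\ell}=(1+o(1))\sqrt{\frac\kappa2}\;n^{\frac{1-\alpha}2}\Big(\sqrt{4-x_1^2}+\sqrt{4-x_2^2}\Big).
\end{equation}

Let $w_n=x_i+i\sigma y_\tau(x_i)$ with $\sigma\in(-1,1)$ fixed. The distance from $w_n$ to $\partial\mathcal E_\tau$, divided by $\ell$, tends to infinity. So (H1)--(H3) hold with $\ell_n=\ell$, $\varphi_n=|\zeta|^2$ and $I=\R$. Apply Proposition \ref{prop:boundary}, Lemma \ref{lem:Jlimit} and dominated convergence in $\sigma$. For $h=\lambda(1-\lambda)g$ with $g$ continuous, they give
\[
\lim_{n\to\infty}\frac{\ell\,\Tr h(T_A)}{\Hs(\partial A\cap\mathcal E_\tau)}=\frac1\pi\int_\R h(\lambda(t))\,dt .
\]
By \eqref{eq:N} and Proposition \ref{prop:dec}, $\sum_ks_k^p\le C_pn^{(1-\alpha)/2}$ for every $p\in(0,1]$. So the limit extends to $h=h_q$, by the same cutoff as in the proof of Theorem \ref{thm:szego}. The right-hand side then equals $2c_q$, and \eqref{eq:len} completes the proof.
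\end{proof}

\end{document}
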